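\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A critical exponent for the uniqueness of large solutions\\ of quasilinear elliptic equations with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<p<N$ and $q>p-1$. We prove that the equation $-\Delta_pu+u^q=0$ has exactly one large solution in every bounded domain which is regular for the $p$-Laplacian if and only if $(p-2)(N-p)q<N(p-1)^2$. This follows from a necessary and sufficient capacitary condition for uniqueness in an arbitrary bounded open set, where blow-up is required off a set of zero $p$-capacity. The main step is a Wiener type test which singles out the maximal solution among all solutions.
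\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a bounded open subset of $\R^N$, $1<p<N$ and $q>p-1$. We write $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ and $\rho(x)=\dist(x,\partial\Omega)$. We are concerned with the nonnegative solutions of
\begin{equation}\label{eq}
-\Delta_pu+u^q=0\qquad\text{in }\Omega,
\end{equation}
and especially with the \emph{large} ones, for which $u(x)\to\infty$ as $\rho(x)\to0$. By the Keller--Osserman estimate, \eqref{eq} has a maximal solution $U_\Omega$. A point $x\in\partial\Omega$ is \emph{regular} if it passes the Wiener test
\begin{equation}\label{wiener}
\int_0^1\left(\frac{C_{1,p}(\Omega^c\cap B_r(x))}{r^{N-p}}\right)^{\frac1{p-1}}\frac{dr}r=\infty,
\end{equation}
where $C_{\alpha,t}$ denotes the Bessel capacity. The set $\Omega$ is \emph{regular} if all its boundary points are. This is exactly the condition under which the Dirichlet problem for $\Delta_p$ is solvable for all continuous data \cite{KM,MZ}, and it implies that $U_\Omega$ is large. Large solutions exist in many other sets as well. For $p=2$ these sets were characterized by Dhersin and Le Gall \cite{DLG} when $q=2$ and by Labutin \cite{La} for all $q>1$. For general $p$, Nguyen and V\'eron \cite{NV} gave sufficient conditions of Wiener type.

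The subject of this article is the second basic question on large solutions, their uniqueness. For $p=2$ it was proved in smooth domains by Loewner and Nirenberg \cite{LN} for the conformal exponent, and by Bandle and Marcus \cite{BM} in general. Marcus and V\'eron \cite{MV1} extended it to domains whose boundary is locally a continuous graph. In \cite{MV2} they showed that in an arbitrary open set $U_\Omega$ is an increasing limit of solutions with measure data, and deduced a sufficient capacitary condition for uniqueness. Their proof uses the linearity of $\Delta$ in an essential way: a sum of solutions is a supersolution, and if $u\le v\le Cu$ are solutions, then $u-\varepsilon(v-u)$ is a supersolution for small $\varepsilon$. Neither fact is available when $p\ne2$. In that case uniqueness has been obtained, as far as we know, only under geometric assumptions on $\Omega$ such as smoothness; see D\'iaz and Letelier \cite{DL}, Matero \cite{Mat} and the book \cite{Ve}.

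Some assumption is needed. If $q<\frac{N(p-1)}{N-p}$, the weak singularities of Friedman and V\'eron \cite{FV} produce many large solutions in a punctured ball. The puncture is an irregular point, and one may expect that regularity of $\Omega$ restores uniqueness. Our first result shows that this is true precisely below a new critical exponent.

\begin{main}\label{T1}
If
\begin{equation}\label{crit}
(p-2)(N-p)\,q<N(p-1)^2,
\end{equation}
then \eqref{eq} has exactly one large solution in every regular bounded open set. If \eqref{crit} fails, there is a regular bounded domain in which \eqref{eq} has at least two large solutions.
\end{main}

Thus regularity always suffices when $p\le2$. When $p>2$ it suffices exactly for $q<\frac{p-1}{p-2}\cdot\frac{N(p-1)}{N-p}$.

Theorem \ref{T1} is derived from a criterion which applies to each individual open set. We set
\begin{equation}\label{exp}
\gamma=q-p+1,\qquad s=\frac q\gamma,\qquad s'=\frac q{p-1},\qquad d=N-ps .
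\end{equation}
A set $Z$ is \emph{polar} if $C_{1,p}(Z)=0$. As is usual for the Dirichlet problem in irregular sets, we allow a polar exceptional set in the boundary condition. A solution is called \emph{quasi-large} if it tends to $\infty$ at every point of $\partial\Omega$ outside a polar set. The maximal solution is always quasi-large, and in a regular set every quasi-large solution is large (Lemma \ref{L:ql}).

\begin{main}\label{T2}
Let $\Omega$ be any bounded open set. Equation \eqref{eq} has exactly one quasi-large solution if and only if
\begin{equation}\label{C}
C_{p,s}\big((O\cap\Omega^c)\setminus Z\big)=C_{p,s}(O\cap\Omega^c)\quad\text{for every open set $O$ and every polar set $Z$.}
\end{equation}
In particular, \eqref{C} implies that there is at most one large solution. If $\Omega$ is regular, \eqref{C} is necessary and sufficient for the uniqueness of the large solution.
\end{main}

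When $q<\frac{N(p-1)}{N-p}$, that is $ps>N$, the potentials defining $C_{p,s}$ are continuous. Condition \eqref{C} then says only that $\Omega^c\cap B_r(x)$ is not polar for any $x\in\partial\Omega$ and $r>0$.

Both theorems rest on the following characterization of the maximal solution.

\begin{main}\label{T3}
Let $\Omega$ be any bounded open set.

{\rm(a)} $U_\Omega$ is the limit of a nondecreasing sequence of solutions which belong to $L^q(\Omega)$.

{\rm(b)} A solution $u$ coincides with $U_\Omega$ if and only if
\begin{equation}\label{test}
\int_0^1r^{p}\Big(\inf_{\Omega\cap B_r(x)}u\Big)^{q-p+1}\frac{dr}r=\infty
\end{equation}
for every $x\in\partial\Omega$ outside a set of zero $C_{p,s}$ capacity.
\end{main}

Part (a) is the quasilinear counterpart of the approximation theorem of \cite{MV2}. The points satisfying \eqref{test} play the role of the fine singular points of Dynkin and Kuznetsov \cite{DK}.

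Our estimates from below (Section 3) use solutions with capacitary measures as data, as in \cite{La,NV}, together with the series--parallel law for capacities on trees (see \cite{ARSW}). The main new tool is the inequality of Section 4, which compares two solutions by means of a cut-off function depending both on the point and on the height of the solution. Test functions involving the quotient of two solutions go back to \cite{BO,DS}. The device of playing a small factor against exponential volume growth is familiar from Liouville theorems on manifolds, see \cite{PRS}. Theorems \ref{T2} and \ref{T3} are proved in Section 5, and Theorem \ref{T1} in Section 6. We do not treat the exponential absorption which is also studied in \cite{NV}.

\section{Bessel capacities and Wolff potential estimates}

Unless otherwise stated, $c$ and $C$ are positive constants depending only on $N,p,q$. We write $A(\xi)=|\xi|^{p-2}\xi$, and $\M$ is the Hardy--Littlewood maximal operator.

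A \emph{solution} is always a nonnegative weak solution of \eqref{eq}. The following facts are classical, see \cite{Ve}. Solutions are $C^1$ and satisfy $u\le C\rho^{-p/\gamma}$. Every sequence of solutions has a subsequence converging in $C^1_{loc}$ to a solution. On each component of $\Omega$ a solution is positive or identically zero.

\begin{definition}
For $\alpha>0$, $t>1$ and $E\subset\R^N$ we set
\[
C_{\alpha,t}(E)=\inf\{\|f\|_t^t:\ f\in L^t_+(\R^N),\ G_\alpha*f\ge1\text{ on }E\},
\]
where $G_\alpha$ is the Bessel kernel. The abbreviation q.e.\ always means ``outside a set of zero $C_{p,s}$ capacity''.
\end{definition}

We use the following properties from \cite[Chapters 2 and 6]{AH}. One has $C_{p,s}(E)=0$ if and only if $G_p*g=\infty$ on $E$ for some $g\in L^s_+$. A Borel set has positive $C_{p,s}$ capacity if and only if it carries a nonzero measure $\mu\ge0$ with $G_p*\mu\in L^{s'}$, and such measures vanish on sets of zero $C_{p,s}$ capacity. For $f\in L^s$ the function $G_p*f$ is $C_{p,s}$-quasicontinuous.

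Let $\D$ be the family of half-open dyadic cubes $Q$ with side $\ell_Q\le1$. We denote by $2Q$ and $3Q$ the concentric \emph{open} cubes with sides $2\ell_Q$ and $3\ell_Q$. For a measure $\mu\ge0$ we put
\[
e_Q(\mu)=\ell_Q^{-d(s'-1)}\mu(Q)^{s'},\qquad \E_Q(\mu)=\sum_{P\in\D,\,P\subset Q}e_P(\mu),\qquad \E(\mu)=\sum_{P\in\D}e_P(\mu),
\]
\[
\W^R_{1,p}[\mu](x)=\int_0^R\left(\frac{\mu(B_t(x))}{t^{N-p}}\right)^{\frac1{p-1}}\frac{dt}t .
\]
The first equivalence below is Wolff's inequality \cite{HW}. For the second see \cite{PV} and \cite[Theorem 2.3]{BNV}.

\begin{theorem}\label{T:wolff}
For every compactly supported finite measure $\mu\ge0$, with constants depending on $N,p,q,R$,
\[
\E(\mu)\approx\int_{\R^N}(G_p*\mu)^{s'}dx\approx\int_{\R^N}\big(\W^R_{1,p}[\mu]\big)^qdx .
\]
\end{theorem}

Let $\mathfrak B$ be the convex cone of compactly supported measures $\nu\ge0$ for which $\W^1_{1,p}[\nu]$ is bounded. These measures belong to $W^{-1,p'}$, and every nonpolar Borel set contains the support of a nonzero one \cite{HW}. If $\nu\in\mathfrak B$ is supported in a ball $B$, we denote by $w_B[\nu]\in W^{1,p}_0(B)$ the variational solution of $-\Delta_pw+w^q=\nu$. It is nondecreasing in $B$ and in $\nu$, and
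\begin{equation}\label{KM}
\int_Bw_B[\nu]^q\,dx\le\nu(B),\qquad 0\le w_B[\nu]\le C\,\W^{2\operatorname{diam}B}_{1,p}[\nu].
\end{equation}
The pointwise bound is the Kilpel\"ainen--Mal\'y estimate \cite{KM}, in the global form of \cite{PV}.

\begin{lemma}\label{L:ql}
A quasi-large solution dominates every solution $w\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$, and it tends to $\infty$ at every regular boundary point. The solution $U_\Omega$ is quasi-large.
\end{lemma}

\begin{proof}
Let $u$ be quasi-large and $w\le k$. The compact set $\overline{\{u<k\}}\cap\partial\Omega$ is polar. Hence there are smooth functions $0\le\zeta_n\le1$, equal to $1$ near it, with $\zeta_n\to0$ in $W^{1,p}(\R^N)$. Testing the equation of $u$ with $(k-u)_+(1-\zeta_n)^p$ and using Young's inequality, we find $\nabla u\in L^p(\{u<k\})$. Testing the difference of the two equations with $(w-u)_+(1-\zeta_n)$ then gives
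\[
\int_\Omega(w^q-u^q)(w-u)_+(1-\zeta_n)\le k\int_{\{u<k\}}\big(|\nabla w|^{p-1}+|\nabla u|^{p-1}\big)|\nabla\zeta_n|\to0 .
\]
So $w\le u$. In particular both $u$ and $U_\Omega$ dominate, for every $k$, the solution in $k+W_0^{1,p}(\Omega)$. The latter tends to $k$ at regular points \cite{MZ}. Finally, the irregular points form a polar set \cite{HW}.
\end{proof}

\begin{definition}
A \emph{weight} is a family $a=(a_Q)_{Q\in\D}$ of numbers in $[0,1]$. We associate with it
\[
k_Q=(a_Q\ell_Q^{-p})^{1/\gamma},\qquad \sigma_Q=\sum_{P\supsetneq Q}a_P,\qquad S_a=\sum_Qa_Q\chi_{2Q},\qquad H_a=\sup_Qk_Q\chi_{3Q}.
\]
For $g\in L^s_+$ we define the weight $a[g]$ by $a[g]_Q=\min\{1,\ell_Q^{p-N}\int_{3Q}g\}$.
\end{definition}

Since $H_{a[g]}\le C(\M g)^{1/\gamma}$, we have
\begin{equation}\label{Hg}
\int_{\R^N}H_{a[g]}^q\,dx\le C\|g\|_s^s .
\end{equation}
The kernel $G_p$ is comparable to $|x|^{p-N}$ on bounded sets and decays exponentially. Therefore, with some $C_1\ge1$,
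\begin{equation}\label{dy1}
G_p*g(x)\le C_1\sum_{Q\ni x}\ell_Q^{p-N}\int_{3Q}g+C_1\|g\|_s,
\end{equation}
\begin{equation}\label{dy2}
\sum_Qa[g]_Q\chi_{3Q}(x)+\int_0^1\Big(r^{p-N}\int_{B_r(x)}g\Big)\frac{dr}r\le C\,G_p*g(x).
\end{equation}

\section{Estimates from below}

For $Q\in\D$ define $\cp(Q)\ge0$ by
\[
\cp(Q)^{1-s'}=\inf\{\E_Q(\mu):\ \mu\text{ a probability measure carried by }Q\cap\partial\Omega\},
\]
with $\cp(Q)=0$ if there is no such measure of finite energy. In this section $a$ denotes the family
\begin{equation}\label{aQ}
a_Q=\big(\ell_Q^{-d}\cp(Q)\big)^{s'-1}.
\end{equation}
Since $\E_Q\ge e_Q$, we have $\cp(Q)\le\ell_Q^d$. Hence $a$ is a weight, and $|Q|k_Q^q=a_Q\cp(Q)$.

\begin{lemma}\label{L:tree}
The weight \eqref{aQ} satisfies
\begin{equation}\label{kel}
\sum_{Q\ni x}a_Q=\infty\qquad\text{for q.e. }x\in\partial\Omega,
\end{equation}
and there is $\lambda\ge0$ such that
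\begin{equation}\label{growth}
\sum_{Q\in\D}|Q|\,k_Q^q\,e^{-\lambda\sigma_Q}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{kel} fails. Then, for some $Q_0\in\D$, the Borel set
\[
T=\Big\{x\in Q_0\cap\partial\Omega:\ \sum_{x\in Q\subset Q_0}a_Q\le\tfrac12\Big\}
\]
has positive $C_{p,s}$ capacity. So it carries a measure $\mu$ with $0<\E_{Q_0}(\mu)<\infty$. The definition of $\cp(Q)$ gives $e_Q(\mu)\le a_Q\E_Q(\mu)$ for every $Q$. As $e_P(\mu)=0$ unless $P$ meets $T$,
\[
\E_{Q_0}(\mu)\le\sum_{Q\subset Q_0}a_Q\E_Q(\mu)=\sum_{P\subset Q_0}e_P(\mu)\sum_{P\subset Q\subset Q_0}a_Q\le\tfrac12\E_{Q_0}(\mu),
\]
which is absurd.

Next, let $\Sigma_Q$ be the sum of $\cp(Q')$ over the children $Q'$ of $Q$. It vanishes if and only if $\cp(Q)$ does. If it does not vanish, we minimize first within each child and then over the masses given to the children, and obtain
\[
\cp(Q)^{1-s'}=\ell_Q^{-d(s'-1)}+\Sigma_Q^{1-s'},\qquad\text{that is}\qquad
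\Big(\frac{\Sigma_Q}{\cp(Q)}\Big)^{s'-1}=1+\big(\ell_Q^{-d}\Sigma_Q\big)^{s'-1}.
\]
Since $\Sigma_Q\le2^{N-d}\ell_Q^d$, this shows that $\Sigma_Q\le C\cp(Q)$. The right-hand side is then at most $1+Ca_Q$. Hence $\Sigma_Q\le e^{(\lambda-1)a_Q}\cp(Q)$ for some $\lambda=\lambda(N,p,q)\ge1$. The numbers $n_Q=\cp(Q)e^{-\lambda\sigma_Q}$ therefore satisfy
\[
\sum_{Q'}n_{Q'}\le e^{-a_Q}n_Q\le n_Q-\tfrac12a_Qn_Q .
\]
Summing generation by generation, we get $\sum_Qa_Qn_Q\le2\sum_{\ell_Q=1}\cp(Q)<\infty$, which is \eqref{growth}.
\end{proof}

Whenever $\cp(Q)>0$ we fix a measure $\mu_Q$ carried by $Q\cap\partial\Omega$, with mass $\cp(Q)$ and $\E_Q(\mu_Q)\le2\cp(Q)$. We also fix a ball $B^*$ containing all points at distance at most $20\sqrt N$ from $\Omega$.

\begin{lemma}\label{L:flux}
Let $\cp(Q)>0$. Let $\nu_n\in\mathfrak B$ be supported in $2Q$, with $G_p*\nu_n\to G_p*\mu_Q$ in $L^{s'}$. Then $w_{B^*}[\nu_n]\ge ck_Q$ a.e.\ in $3Q$ for all large $n$.
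\end{lemma}

\begin{proof}
The equation is invariant under $w\mapsto\ell^{p/\gamma}w(\ell\,\cdot)$, provided the measures are transported and multiplied by $\ell^{-d}$. Dilations are isomorphisms of the Bessel space $H^{-p,s'}$, so they preserve the convergence hypothesis. We may thus assume $\ell_Q=1$. Then $\mu_Q$ has mass $b=k_Q^{p-1}\le1$, and $\E(\mu_Q)\le2b$.

Let $R=2\sqrt N$, and take all balls concentric with $Q$, so that $3Q\subset B_R$. For large $n$ the mass of $\nu_n$ lies between $b/2$ and $2b$, and $\int(\W_{1,p}^{24R}[\nu_n])^q\le Cb$ by Theorem \ref{T:wolff}. Let $w=w_{B_{6R}}[\varepsilon\nu_n]$. By \eqref{KM}, $\int w^q\le C\varepsilon^{s'}b\le\varepsilon b/4$ for a suitable $\varepsilon=\varepsilon(N,p,q)\le1$.

We test the equation with a cut-off function $\zeta$ equal to $1$ on $B_{3R}$ and supported in $B_{4R}$. Caccioppoli's inequality gives
\[
\frac{\varepsilon b}4\le\int|\nabla w|^{p-1}|\nabla\zeta|\le C\sup_{B_{5R}\setminus B_{2R}}w^{p-1}.
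\]
In $B_{6R}\setminus\overline B_R$ we have $\Delta_pw=w^\gamma w^{p-1}$, and $w^\gamma\le C$ by \eqref{KM}. Harnack's inequality \cite{Se} then yields $w\ge ck_Q$ on $B_{5R}\setminus B_{2R}$, where we take $c\le1$.

Let $z$ be the solution in $B_{3R}$ with boundary value $1$. It has a positive minimum, and $ck_Qz$ is a subsolution because $ck_Q\le1$. Hence $w_{B^*}[\nu_n]\ge w\ge ck_Qz$ in $B_{3R}$.
\end{proof}

\begin{theorem}\label{T:below}
The estimate
\begin{equation}\label{low}
u\ge ck_Q\quad\text{in }\Omega\cap3Q,\quad\text{for all }Q\in\D,
\end{equation}
holds

{\rm(a)} for the limit $u$ of some nondecreasing sequence of solutions in $L^q(\Omega)$;

{\rm(b)} for every quasi-large solution $u$, if $\Omega$ satisfies \eqref{C}.
\end{theorem}

\begin{proof}
(a) Enumerate the cubes with $\cp(Q)>0$ as $Q_1,Q_2,\dots$. Let $\nu_{l,n}$ be the mollification of $\mu_{Q_l}$ at scale $1/n$, and put $w_{j,n}=w_{B^*}[\nu_{1,n}+\dots+\nu_{j,n}]$. These functions increase with $j$ and solve \eqref{eq} where $\rho>1/n$. For fixed $j$ they are bounded in $L^q$, by \eqref{KM}. Along a diagonal subsequence in $n$ they converge locally uniformly in $\Omega$ to solutions $w_1\le w_2\le\cdots$ in $L^q(\Omega)$. By Lemma \ref{L:flux}, $w_j\ge ck_{Q_j}$ in $\Omega\cap3Q_j$.

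(b) Fix $Q$ with $\cp(Q)>0$. Let $\mathfrak C$ be the cone of those $\nu\in\mathfrak B$ which are supported in $2Q\cap\Omega^c$. For $\nu\in\mathfrak C$ the function $w_{B^*}[\nu]$ is a bounded solution in $\Omega$ and belongs to $W^{1,p}$. So $w_{B^*}[\nu]\le u$ by Lemma \ref{L:ql}. In view of Lemma \ref{L:flux}, it suffices to show that $G_p*\mu_Q$ lies in the closure of $G_p*\mathfrak C$ in $L^{s'}$.

Let $f\in L^s$ and $\varphi=G_p*f$, with $\varphi=0$ where the integral does not converge absolutely. Assume that $\int\varphi\,d\nu\ge0$ for all $\nu\in\mathfrak C$. By the Hahn--Banach theorem, we have to prove that $\int\varphi\,d\mu_Q\ge0$.

The Borel set $Z=2Q\cap\Omega^c\cap\{\varphi<0\}$ contains the support of no nonzero element of $\mathfrak B$, so it is polar. Let $V$ be open, with $C_{p,s}(V)<\varepsilon$ and $\varphi|_{V^c}$ continuous. The set $O=2Q\cap(V\cup\{\varphi<0\})$ is open, and $(O\cap\Omega^c)\setminus Z\subset V$. By \eqref{C},
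\[
C_{p,s}(Z)\le C_{p,s}(O\cap\Omega^c)\le C_{p,s}(V)<\varepsilon .
\]
Thus $C_{p,s}(Z)=0$. It follows that $\mu_Q(Z)=0$ and $\int\varphi\,d\mu_Q\ge0$.
\end{proof}

\section{Estimates from above}

We fix the exponents
\[
\bar p=\min\{p,2\},\qquad\kappa=\frac{p-1+q}2\in(p-1,q),\qquad m=\frac{pq}{q-\kappa}>p .
\]
The essential feature of the next estimate is that $h$ appears to the first power on the left and to the power $\bar p>1$ on the right.

\begin{proposition}\label{P:key}
Let $a$ be a weight with finitely many nonzero terms. There are continuous functions $\Theta(x)$ and $\Phi(x,t)$, $x\in\R^N$, $t>0$, such that
\begin{equation}\label{theta}
S_a\le\Theta\le C\sum_Qa_Q\chi_{3Q},\qquad0\le\Phi(x,t)\le\Theta(x),
\end{equation}
and the following holds for every bounded open set $\Omega$. Let $\phi:[0,\infty)\to[0,1]$ be $2$-Lipschitz, and assume that $\psi=\phi(\Theta)$ vanishes near $\partial\Omega$. Let $u\ge0$ and $v>0$ be solutions in $\Omega$, let $0<\theta<1$, and put
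\[
h=\Big(1-\frac u{\theta v}\Big)_+,\qquad d\omega=e^{-\Phi(x,v(x))}dx .
\]
Then
\begin{equation}\label{key}
(1-\theta^\gamma)\int_\Omega h\,v^q\psi^m\,d\omega\le C\int_\Omega h^{\bar p}\,\psi^{m-p}\big(H_a^{q-\kappa}v^\kappa+H_a^q\big)\,d\omega,
\end{equation}
\begin{equation}\label{key0}
\int_\Omega v^q\psi^m\,d\omega\le C\int_{\R^N}H_a^q\,dx .
\end{equation}
\end{proposition}

\begin{proof}
\emph{1. The cut-off function.} For $i\in\mathbb Z$ let
\[
f_i(x)=C_0\,2^{i\gamma/p}\max\big\{\dist(x,(3Q)^c):\ 2^i\le k_Q<2^{i+1}\big\},
\]
with $f_i=0$ if there is no such cube, and let $\Theta=\sum_if_i^p$. Since $\ell_Q^pk_Q^\gamma=a_Q\le1$, the upper bound for $\Theta$ in \eqref{theta} holds, and
\begin{equation}\label{fi}
0\le f_i\le C,\qquad|\nabla f_i|^p\le C\,2^{i\gamma}\chi_{\{H_a\ge2^i\}}\quad\text{a.e.}
\end{equation}
Fix $x$ and $i$, and consider the cubes with $x\in2Q$ and $2^i\le k_Q<2^{i+1}$. At most $2^N$ of them have a given size. If $\ell$ is their largest side, the sum of their $a_Q$ is at most $C2^{i\gamma}\ell^p$, while $f_i(x)\ge C_02^{i\gamma/p}\ell/2$. Hence $S_a\le\Theta$ for a suitable $C_0=C_0(N,p,q)$.

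Define $\beta>0$ by $\kappa=(1+\beta)(p-1)$. For a constant $c_0\in(0,1]$ to be chosen, let
\[
\Phi(x,t)=c_0\sum_if_i(x)^p(1+2^{-i}t)^{-\beta},\qquad\eta(x,t)=\psi(x)^me^{-\Phi(x,t)} .
\]
With $z_i(t)=2^{-i}(1+2^{-i}t)^{-1-\beta}$ we have
\[
\eta_t=c_0\beta\,\eta\sum_if_i^pz_i,\qquad|\nabla_x\eta|\le C\psi^{m-1}e^{-\Phi}\sum_if_i^{p-1}|\nabla f_i| .
\]
In particular $\nabla_x\eta=0$ wherever $\eta_t=0$. Since $\sum_itz_i(t)\le C$,
\begin{equation}\label{alpha}
0\le t\eta_t\le Cc_0\,\eta .
\end{equation}
By H\"older's inequality, $(\sum_if_i^{p-1}|\nabla f_i|)^p\le(\sum_if_i^pz_i)^{p-1}\sum_i|\nabla f_i|^pz_i^{1-p}$. Using \eqref{fi} we obtain, where $\eta_t>0$,
\begin{equation}\label{rem}
\begin{aligned}
|\nabla_x\eta|^p\eta_t^{1-p}&\le Cc_0^{1-p}\psi^{m-p}e^{-\Phi}\sum_{2^i\le H_a}2^{i(q-\kappa)}(2^i+t)^\kappa\\
&\le Cc_0^{1-p}\psi^{m-p}e^{-\Phi}\big(H_a^{q-\kappa}t^\kappa+H_a^q\big).
\end{aligned}
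\end{equation}

\emph{2. An identity.} From now on $\eta$ and its partial derivatives are evaluated at $(x,v(x))$. The composite function is Lipschitz with compact support in $\Omega$, and its gradient is $Y=\nabla_x\eta+\eta_t\nabla v$. The function $\tilde u=u/\theta$ satisfies $\Delta_p\tilde u=\theta^\gamma\tilde u^q$. Put
\[
r=\tilde u/v,\qquad\xi=r\nabla v,\qquad\zeta=\nabla\tilde u,
\]
so that $h=(1-r)_+$ and $\nabla r=(\zeta-\xi)/v$. On $\{r<1\}$ we write
\[
\frac{1-r^p}p=hr^{p-1}+\Gamma,\qquad\Gamma=\int_r^1(\tau^{p-1}-r^{p-1})\,d\tau,\qquad ch^2\le\Gamma\le Ch^2 .
\]
We test the equation of $v$ with $\frac1p(1-r^p)_+\eta$, test that of $\tilde u$ with $h\eta$, and subtract. This gives
\begin{equation}\label{id}
\int_{\{r<1\}}\Big[\Big(\frac{1-r^p}p-\theta^\gamma hr^q\Big)v^q\eta+J\Big]dx=0,
\end{equation}
where
\[
J=\frac\eta v\,\big(A(\xi)-A(\zeta)\big)\cdot(\xi-\zeta)+h\big(A(\xi)-A(\zeta)\big)\cdot Y+\Gamma A(\nabla v)\cdot Y .
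\]
Since $hr^q\le hr^{p-1}\le(1-r^p)/p$, the coefficient of $v^q\eta$ in \eqref{id} is at least $(1-\theta^\gamma)h/p$.

\emph{3. A lower bound for $J$.} Where $\eta_t=0$ we have $Y=0$ and $J\ge0$. We claim that elsewhere, if $c_0=c_0(N,p,q)$ is small,
\begin{equation}\label{J}
J\ge-Ch^{\bar p}|\nabla_x\eta|^p\eta_t^{1-p}.
\end{equation}
Let $\tau=|\xi-\zeta|$. It is classical that $|A(\xi)-A(\zeta)|$ and $\tau^{-1}(A(\xi)-A(\zeta))\cdot(\xi-\zeta)$ are both comparable to $(|\xi|+\tau)^{p-2}\tau$, which increases with $\tau$. Distinguishing the cases $y\le c\tau$ and $y>c\tau$, we deduce that for $y\ge0$
\begin{equation}\label{young}
|A(\xi)-A(\zeta)|\,y\le\big(A(\xi)-A(\zeta)\big)\cdot(\xi-\zeta)+C\,F(y),\qquad F(y)=(|\xi|+y)^{p-2}y^2 .
\end{equation}
The function $F$ is increasing and $F(2y)\le CF(y)$. Put
\[
P=|\nabla v|,\qquad X=|\nabla_x\eta|/\eta_t,\qquad\alpha=v\eta_t/\eta .
\]
Then $|Y|\le\eta_t(P+X)$, and $\alpha\le Cc_0\le1$ by \eqref{alpha}. We apply \eqref{young} with $y=h\alpha(P+X)$ and multiply by $\eta/v=\eta_t/\alpha$. The sum of the first two terms of $J$ is then at least $-C\eta_t\alpha^{-1}F(y)$.

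If $X\le P$, we use $\alpha\le r+h\alpha\le1$ to get
\[
F(y)\le C(r+h\alpha)^{p-2}h^2\alpha^2P^p\le C\alpha^{\bar p}h^2P^p .
\]
If $X>P$, then $F(y)\le C(h\alpha)^2X^p$ for $p\ge2$, and $F(y)\le y^p\le C(h\alpha)^pX^p$ for $p<2$. The last term of $J$ is at least $\Gamma\eta_t(P^p-P^{p-1}X)\ge\frac1p\Gamma\eta_t(P^p-X^p)$. Altogether
\[
J\ge\eta_t\big[(c-C\alpha^{\bar p-1})h^2P^p-Ch^{\bar p}X^p\big],
\]
with $c$ and $C$ independent of $c_0$. This proves \eqref{J}.

Now \eqref{key} follows from \eqref{id}, \eqref{J} and \eqref{rem}. To obtain \eqref{key0}, take $u=0$ and $\theta=\frac12$ in \eqref{key} and apply Young's inequality, noting that $(m-p)q/\kappa=m$.
\end{proof}

We deduce a comparison principle in which the constant $\Lambda$ of the hypothesis disappears from the conclusion.

\begin{theorem}\label{T:comp}
Let $u,v$ be solutions in $\Omega$. Let $a$ be any weight which satisfies \eqref{kel} and, for some constant $\Lambda$,
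\[
k_Q\le\Lambda u\quad\text{in }\Omega\cap3Q,\quad\text{for all }Q\in\D .
\]
Assume either that $v\in L^q(\Omega)$, or that $a$ satisfies \eqref{growth} for some $\lambda\ge0$. Then $v\le u$ in $\Omega$.
\end{theorem}

\begin{proof}
Discarding the components where $v=0$, we may assume $v>0$. We may also assume that $a_Q=0$ unless $Q$ meets $\partial\Omega$. In the case $v\in L^q(\Omega)$ we put $\lambda=0$.

Suppose that $\theta_0=\inf_\Omega u/v<1$. Let $\theta_0<\theta<\frac{1+\theta_0}2$ and $h=(1-\frac u{\theta v})_+$, so that $h\not\equiv0$. On $\{h>0\}$ we have $u<\theta v$ and
\begin{equation}\label{small}
h^{\bar p-1}\Big(\frac uv\Big)^{q-\kappa}\le\Big(1-\frac{\theta_0}\theta\Big)^{\bar p-1}\theta^{q-\kappa}.
\end{equation}
The right-hand side tends to $0$ as $\theta\downarrow\theta_0$, both when $\theta_0=0$ and when $\theta_0>0$.

Let $0<\varepsilon<1$ and $L\in\mathbb N$. There is $g\in L^s_+$, of arbitrarily small norm, with $G_p*g=\infty$ on the exceptional set in \eqref{kel}. Let $a'$ be equal to $a[g]$ on the cubes meeting $\partial\Omega$, and to zero on the others. By \eqref{dy1}, $\sum_{Q\ni x}a'_Q=\infty$ on the exceptional set. By \eqref{Hg} we may assume $\int H_{a'}^q\le\varepsilon$. Put
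\[
b_Q=\max\{a_Q,a'_Q\}\ \text{ if }\sigma_Q\le L+1,\qquad b_Q=a'_Q\ \text{ otherwise},
\]
where $\sigma_Q$ refers to $a$. Then $\sum_{Q\ni x}b_Q>L+1$ at \emph{every} $x\in\partial\Omega$. By compactness we can set all but finitely many $b_Q$ equal to zero and still have $S_b>L+1$ near $\partial\Omega$. Moreover $H_b\le\max\{\Lambda u,H_{a'}\}$ in $\Omega$.

We apply Proposition \ref{P:key} to the weight $b$, with $\psi_n=\min\{1,(n+1-\Theta)_+\}$ for $0\le n\le L$. Set
\[
I_n=\int_{\Omega\cap\{\Theta\le n\}}h\,v^q\,d\omega,\qquad\delta=e^{-\lambda-1}.
\]
Below, $C'$ denotes constants independent of $n$, $L$ and $\varepsilon$. By Young's inequality, for every $\delta'>0$,
\[
H_b^{q-\kappa}v^\kappa+H_b^q\le\Big(C(\Lambda)\Big(\frac uv\Big)^{q-\kappa}+\delta'\Big)v^q+C(\delta')H_{a'}^q\qquad\text{on }\{h>0\}.
\]
We insert this in \eqref{key}. By \eqref{small}, we can fix $\delta'$ small and $\theta$ close to $\theta_0$, independently of $L$ and $\varepsilon$, so that
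\[
I_n\le\delta I_{n+1}+C'\varepsilon\qquad\text{for }0\le n<L .
\]
Furthermore $I_L\le C'e^{\lambda L}$. This is obvious if $v\in L^q(\Omega)$. Otherwise \eqref{key0} and \eqref{growth} give
\[
I_L\le C\int H_b^q\le C\sum_{\sigma_Q\le L+1}|3Q|k_Q^q+C\varepsilon\le C'e^{\lambda L}.
\]
By iteration, $I_n\le C'(\delta^{-n}e^{-L}+\varepsilon)$ for $n\le L$.

Let $K\subset\Omega$ be compact. Only finitely many cubes $Q\in\D$ meet $\partial\Omega$ and have $3Q\cap K\ne\emptyset$. By \eqref{theta}, there is an integer $n$, independent of $L$ and $\varepsilon$, with $\Phi\le\Theta\le n$ on $K$. Hence, for $L\ge n$,
\[
\int_Kh\,v^q\,dx\le C'e^n(\delta^{-n}e^{-L}+\varepsilon).
\]
Letting $L\to\infty$ and $\varepsilon\to0$, we find $h\equiv0$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{L:tree} and Theorem \ref{T:comp}, applied with the weight \eqref{aQ} and $v=U_\Omega$,
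\begin{equation}\label{rigid}
\text{every solution which satisfies \eqref{low} is equal to }U_\Omega .
\end{equation}
Together with Theorem \ref{T:below}(a), this proves (a) and shows that $U_\Omega$ satisfies \eqref{low}. If $x\in Q$, then $B_{\ell_Q}(x)\subset3Q$. So \eqref{low} and \eqref{kel} imply that $U_\Omega$ satisfies \eqref{test} for q.e.\ $x\in\partial\Omega$.

Conversely, let $u$ satisfy \eqref{test} q.e.\ on $\partial\Omega$. Put $a_Q=\min\{1,\ell_Q^p\inf_{\Omega\cap3Q}u^\gamma\}$ if $Q$ meets $\partial\Omega$, and $a_Q=0$ otherwise. Since $3Q\subset B_{2\sqrt N\ell_Q}(x)$ for $x\in Q$, this weight satisfies \eqref{kel}. By Theorem \ref{T:comp}, $u$ dominates every solution in $L^q(\Omega)$. By (a), $u=U_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If \eqref{C} holds, every quasi-large solution equals $U_\Omega$, by Theorem \ref{T:below}(b) and \eqref{rigid}. Assume now that \eqref{C} fails for some $O$ and $Z$. We construct a quasi-large solution $w\ne U_\Omega$. The remaining assertions then follow from Lemma \ref{L:ql}.

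\emph{1. Localization.} Choose $f\in L^s_+$ with $G_p*f\ge1$ on $(O\cap\Omega^c)\setminus Z$ and $\|f\|_s^s<C_{p,s}(O\cap\Omega^c)$. Then $G_p*f<1$ on a subset of $O\cap\Omega^c$ of positive $C_{p,s}$ capacity. So there are $\delta>0$ and a compact set $E\subset O\cap\Omega^c$ with $C_{p,s}(E)>0$ and $G_p*f\le1-2\delta$ on $E$. Note that $E\subset Z$, whence $|E|=0$.

Let $f_r=f\chi_{\{\dist(\cdot,E)<r\}}$. Then $\|f_r\|_s\to0$ as $r\to0$. The potential $G_p*(f-f_r)$ is continuous near $E$, and so it is less than $1-\delta$ in a neighbourhood of $E$. Given $\varepsilon\in(0,1)$, we take $g=2C_1f_r/\delta$ with $r$ small, and obtain an open set $O_1\supset E$ such that
\begin{equation}\label{g}
\|g\|_s\le\varepsilon,\qquad G_p*g\ge2C_1\quad\text{on }(O_1\cap\Omega^c)\setminus Z .
\end{equation}
The number $\varepsilon$ is chosen in Step 3.

\emph{2. The solution $w$.} Let $B$ be an open ball containing $\overline\Omega\cup E$. Cover the compact set $(\partial\Omega\setminus O_1)\cup\partial B$ by a finite family $\mathcal F\subset\D$ of cubes with $\overline{3Q}\cap E=\emptyset$. Let $a_Q=1$ for $Q\in\mathcal F$, and $a_Q=a[g]_Q$ otherwise. Then $H_a\in L^q$ by \eqref{Hg}, and $S_a\ge1$ on $\partial\Omega\setminus Z$ by \eqref{dy1} and \eqref{g}.

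Let $a^n$ be the restrictions of $a$ to an increasing sequence of finite families which contain $\mathcal F$ and exhaust $\D$. Put
\[
V_n=\{S_{a^n}>\tfrac12\},\qquad K_n=\{x\in\Omega^c:\dist(x,V_n^c)\ge\tfrac1n\},\qquad\Omega_n=B\setminus K_n .
\]
The open sets $\Omega_n$ decrease and contain $\Omega$. Hence the maximal solutions $U_{\Omega_n}$ increase in $\Omega$ to a solution $w$. Let $y\in\partial\Omega\setminus Z$ be regular. For large $n$, $K_n$ coincides with $\Omega^c$ near $y$, so $y$ is a regular boundary point of $\Omega_n$. By Lemma \ref{L:ql}, $w\ge U_{\Omega_n}$ tends to $\infty$ at $y$. Thus $w$ is quasi-large.

Let $\Theta_n$ be the function associated with $a^n$ by Proposition \ref{P:key}. By \eqref{theta} and \eqref{dy2}, there are an open set $O_2$ with $E\subset O_2\subset O_1$ and a constant $C_2=C_2(N,p,q)\ge1$ such that $\Theta_n\le C_2\,G_p*g$ in $O_2$ for all $n$. Let
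\[
D=O_2\cap\{C_2\,G_p*g\le\tfrac14\}.
\]
The function $\psi=(1-2\Theta_n)_+$ vanishes on the neighbourhood $V_n$ of $\partial\Omega_n$, and $\psi\ge\frac12$ on $D$. Applying \eqref{key0} to $U_{\Omega_n}$ and letting $n\to\infty$, we get $w\in L^q(D\cap\Omega)$. In other words, $g_1=w^\gamma\chi_{D\cap\Omega}$ belongs to $L^s$. By \eqref{g}, $D\setminus\Omega\subset Z$, so $|D\setminus\Omega|=0$.

\emph{3. $w$ is not maximal.} The set $\{C_2\,G_p*\M g>\frac18\}$ has $C_{p,s}$ capacity at most $C\varepsilon^s$. We choose $\varepsilon$ so that this is less than $C_{p,s}(E)$. The part $E'$ of $E$ outside this set then has positive capacity.

Let $x\in E'$. Since $\M(G_p*g)\le G_p*\M g$, Chebyshev's inequality gives $|D\cap\Omega\cap B_r(x)|\ge\frac12|B_r|$ for small $r$. Hence $x\in\partial\Omega$, and for these $r$
\[
\Big(\inf_{\Omega\cap B_r(x)}w\Big)^\gamma\le Cr^{-N}\int_{B_r(x)}g_1 .
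\]
By \eqref{dy2}, the integral \eqref{test} for $w$ converges at every $x\in E'$ with $G_p*g_1(x)<\infty$, that is, q.e.\ on $E'$. By Theorem \ref{T3}(b), $w\ne U_\Omega$.
\end{proof}

\section{Large solutions in regular domains}

We now prove Theorem \ref{T1}. A direct computation from \eqref{exp} shows that \eqref{crit} is equivalent to
\begin{equation}\label{crit2}
\frac{N-p}{p-1}>\frac{N-ps}s=\frac ds .
\end{equation}

\begin{proposition}\label{P:pos}
If \eqref{crit2} holds, every regular bounded open set satisfies \eqref{C}.
\end{proposition}

\begin{proof}
By \eqref{crit2} we can choose $t$ with $1<t<\min\{s,N/p\}$ and
\begin{equation}\label{t}
\frac{t(N-p)}{(p-1)(N-pt)}\ge1 .
\end{equation}
For sets $E$ of diameter at most $1$ one has, by \cite[Theorem 5.5.1]{AH},
\begin{equation}\label{capcomp}
C_{1,p}(E)\le C\,C_{p,t}(E)^{\frac{N-p}{N-pt}} .
\end{equation}
Let $O$ be open, let $Z$ be polar, and let $f\in L^s_+$ satisfy $G_p*f\ge1$ on $(O\cap\Omega^c)\setminus Z$. It suffices to show that $G_p*f\ge1$ q.e.\ on $O\cap\Omega^c$. Put $g=(\M(f^t))^{1/t}$, which belongs to $L^s$ because $t<s$.

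Let $x\in O\cap\Omega^c$ satisfy $G_p*f(x)=1-2\delta<1$. If $|y-x|<r$ and $|z-x|\ge2r$, then $G_p(y-z)\le G_p(\frac{x-z}2)$, and $G_p(\frac{x-z}2)f(z)$ is integrable in $z$. By dominated convergence, $G_p*(f\chi_{B_{2r}(x)^c})\le1-\delta$ on $B_r(x)$ for all small $r$. For such $r$,
\[
G_p*(f\chi_{B_{2r}(x)})\ge\delta\qquad\text{on }(\Omega^c\cap B_r(x))\setminus Z .
\]
As $Z$ is polar, \eqref{capcomp} yields
\[
\left(\frac{C_{1,p}(\Omega^c\cap B_r(x))}{r^{N-p}}\right)^{\frac1{p-1}}\le C\left(\frac{r^p}\delta\Big(r^{-N}\int_{B_{2r}(x)}f^t\Big)^{\frac1t}\right)^{\frac{t(N-p)}{(p-1)(N-pt)}} .
\]
The left-hand side is bounded, so by \eqref{t} the outer exponent on the right may be replaced by $1$. The resulting expression is at most $C\delta^{-1}r^p\inf_{B_r(x)}g$. Now \eqref{wiener} holds at every point of $\Omega^c$, and so \eqref{dy2} forces $G_p*g(x)=\infty$. Such points $x$ form a set of zero $C_{p,s}$ capacity.
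\end{proof}

\begin{proposition}\label{P:neg}
If \eqref{crit2} fails, there is a regular bounded open set which does not satisfy \eqref{C}.
\end{proposition}

\begin{proof}
Here $0<\frac{N-p}{p-1}\le\frac ds$, so $0<d<N$. We surround a polar set of positive $C_{p,s}$ capacity by small balls which make it regular but have small total $C_{p,s}$ capacity. For $j\ge j_0$ define
\[
n_j=\big\lceil\sqrt{\log j}\,\big\rceil,\qquad b_j=\frac1{n_j^{1+1/s}\,j\log j},\qquad\varepsilon_j=(n_jb_j^s)^{1/d}.
\]
Then $\sum_jn_jb_j<\infty$. We take $j_0$ so large that $b_j\le1$ and $\varepsilon_j\le2^{-n_j}$ for all $j\ge j_0$.

\emph{1. A Cantor measure.} We construct generations $\mathcal G_j\subset\D$, $j\ge j_0$, and masses $\mu(Q)$ such that
\begin{equation}\label{gen}
b_j^{s-1}\le\ell_Q^{-d}\mu(Q)\le2^db_j^{s-1}\qquad\text{for }Q\in\mathcal G_j .
\end{equation}
The first generation consists of $[0,1)^N$, with mass $b_{j_0}^{s-1}\le1$. Let $Q=y_Q+[0,\ell_Q)^N\in\mathcal G_j$. We share its mass among the dyadic cubes
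\[
P_i(Q)=y_Q+[2^{-i}\ell_Q,2^{1-i}\ell_Q)^N,\qquad1\le i\le n_j,
\]
in proportion to $2^{-id/s}$. Thus $\mu(P_i(Q))\approx2^{-id/s}\mu(Q)$.

Next we divide $P_i(Q)$ into equal dyadic cubes $R$ of equal mass, so small that $\ell_R^{-d}\mu(R)\le4^{-d}b_{j+1}^{s-1}$. This is possible because $d<N$. In each $R$ we choose one dyadic cube $Q'$, with closure in the interior of $R$, whose size is such that $\mu(Q')=\mu(R)$ satisfies \eqref{gen} with $j+1$ in place of $j$. These cubes $Q'$ form $\mathcal G_{j+1}$. In the limit we obtain a measure $\mu$ on the compact set $X=\bigcap_j\bigcup_{Q\in\mathcal G_j}Q$.

We claim that $\E(\mu)<\infty$. By \eqref{gen}, $e_Q(\mu)\le Cb_j\mu(Q)$ for $Q\in\mathcal G_j$. The cubes of positive mass between $Q$ and the next generation are of three kinds.
\begin{itemize}
\item The cubes $y_Q+[0,2^{-i}\ell_Q)^N$, $0\le i<n_j$, have mass at most $C2^{-id/s}\mu(Q)$. Since $s'/s=s'-1$, each contributes at most $Ce_Q(\mu)$.
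\item For each $i$, the cubes from $P_i(Q)$ down to the cubes $R$ contribute a geometric series with ratio $2^{-(N-d)(s'-1)}$. Its first term is $e_{P_i(Q)}(\mu)\le Ce_Q(\mu)$.
\item The chain of cubes from $R$ down to $Q'$ contributes at most $Ce_{Q'}(\mu)\le Cb_{j+1}\mu(Q')$.
\end{itemize}
Hence $\E(\mu)\le C\sum_jn_jb_j<\infty$.

\emph{2. The balls.} For $Q\in\mathcal G_j$ let $B_Q$ be the closed ball with centre $y_Q$ and radius $\varepsilon_j\ell_Q$. By \eqref{gen},
\begin{equation}\label{balls}
\sum_{Q\in\mathcal G_j}C_{p,s}(B_Q)\le C\varepsilon_j^d\sum_{Q\in\mathcal G_j}\ell_Q^d\le C\varepsilon_j^db_j^{1-s}=Cn_jb_j .
\end{equation}
For $x\in X$ let $Q_j(x)$ be the cube of $\mathcal G_j$ containing $x$, and define $i_j(x)$ by $x\in P_{i_j(x)}(Q_j(x))$. With respect to the normalized measure $\mu$, the functions
\[
Y_j=(2^{i_j}\varepsilon_j)^{d/s}
\]
are independent random variables with values in $[0,1]$. The expectation of $Y_j$ is at least $cn_j\varepsilon_j^{d/s}=c/(j\log j)$. By Kolmogorov's three series theorem, $\sum_jY_j=\infty$ $\mu$-a.e.

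Choose a compact set $E_0\subset X$ with $\mu(E_0)>0$ on which this series diverges. Then $C_{p,s}(E_0)>0$ by Theorem \ref{T:wolff}. If $\mathcal H^{N-p}(E_0)<\infty$, put $E=E_0$. Otherwise let $E\subset E_0$ be compact with $0<\mathcal H^{N-p}(E)<\infty$; see \cite[Chapter 8]{Ma}. In both cases $E$ is polar and $C_{p,s}(E)>0$, by \cite[Theorems 5.1.9 and 5.1.13]{AH} and the inequality $N-p>d$.

Let $K$ be the union of $E$ and of the balls $B_Q$ with $Q\in\mathcal G_j$, $j\ge j_1$ and $Q\cap E\ne\emptyset$. These balls accumulate only on $E$, so $K$ is compact. By \eqref{balls} we can fix $j_1$ such that $C_{p,s}(K\setminus E)<C_{p,s}(E)$. Let $B$ be an open ball containing $K$, and let $\Omega=B\setminus K$. Then \eqref{C} fails for $O=B$ and $Z=E$.

\emph{3. Regularity.} Every point of $\partial\Omega\setminus E$ belongs to a closed ball contained in $\Omega^c$, and so it is regular. Let $x\in E$ and $j\ge j_1$, and put $r_j=3\sqrt N\,2^{-i_j(x)}\ell_{Q_j(x)}$. Then $r_{j+1}\le r_j/2$, and $B_{Q_j(x)}\subset\Omega^c\cap B_r(x)$ for $r>r_j$. Therefore
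\[
\int_{r_j}^{2r_j}\left(\frac{C_{1,p}(\Omega^c\cap B_r(x))}{r^{N-p}}\right)^{\frac1{p-1}}\frac{dr}r\ge c\,(2^{i_j(x)}\varepsilon_j)^{\frac{N-p}{p-1}}\ge c\,Y_j(x),
\]
where the last step uses $2^{i_j}\varepsilon_j\le1$ and $\frac{N-p}{p-1}\le\frac ds$. Summing over $j$ gives \eqref{wiener}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If \eqref{crit} holds, the conclusion follows from Lemma \ref{L:ql}, Proposition \ref{P:pos} and Theorem \ref{T2}. If \eqref{crit} fails, Theorem \ref{T2} gives two distinct large solutions in the set $\Omega$ of Proposition \ref{P:neg}. They differ on some component $\Omega_0$ of $\Omega$. Since $\partial\Omega_0\subset\partial\Omega$ and $\Omega_0^c\supset\Omega^c$, the domain $\Omega_0$ is regular and both solutions are large in it.
\end{proof}

\end{document}
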